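\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}

\title{Every Graphic Sequence of Large Minimum Degree\\ Is Realized by an Equilibrium Affiliation Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network formation game of Borgs, Chayes, Ding and Lucier, agents pay to host events, and two agents become linked when they meet often enough. Let $\gamma<1$ be the ratio of the benefit of a link to the cost of an invitation. Those authors gave a construction of equilibria with approximately prescribed degrees, for $1/2<\gamma<2/3$ and under a tail condition.

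We show that for every $\gamma\in(0,1)$, every graphic sequence with minimum entry at least a constant $\delta(\gamma)$ is exactly the degree sequence of a connected equilibrium network. No condition is placed on the mean, the tail or the largest degree. The constant is necessary, and it lies between $1/(\gamma(1-\gamma))$ and a fixed power of that quantity. In the original setting we also find the sharp condition on vertices of degree two when there are no leaves, and we show that the earlier hypotheses on degrees one and two are not sufficient.
\end{abstract}

\section{Introduction}

A basic test for a strategic model of network formation is whether its equilibria can have the degree sequences seen in practice. Borgs, Chayes, Ding and Lucier \cite{BCDL} proposed a model in which agents choose social events, and links arise from repeated attendance. They showed that its equilibria are clustered, and they gave a construction with approximately prescribed degrees \cite[Theorem 5.1]{BCDL}. That construction requires $1/2<\gamma<2/3$. It also requires that, for some $K$,
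\begin{equation}\label{eq:tail}
|\{i:2\le d_i\le K\}|\ \ge\ \sum_{i:\,d_i>K}d_i ,
\end{equation}
and that there are not too many entries equal to $1$ or $2$. The prescribed degrees are met up to an $\ell_1$ error depending on $K$.

In this paper we ask how much equilibrium restricts a degree sequence at all. The answer is that once the smallest degree exceeds a constant, it imposes no restriction.

\paragraph{Results}
Call a sequence \emph{graphic} if it is the degree sequence of a simple graph. Our main result (Theorem \ref{thm:main}) says that, for every $\gamma\in(0,1)$ and every fixed cost per event, each graphic sequence of large enough minimum degree is the degree sequence of a connected equilibrium network. This removes the restriction on $\gamma$, the tail condition and the error term. It covers heavy tails of infinite mean, dense sequences, and sequences with a unique realization.

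A bound on the minimum degree cannot be avoided (Theorem \ref{thm:lower}). When the fixed cost is small, the least bound $\delta(\gamma)$ that works satisfies
\[
\frac1{\gamma(1-\gamma)}\ \le\ \delta(\gamma)\ \le\ \Big(\frac1{\gamma(1-\gamma)}\Big)^{C}
\]
for an absolute constant $C$. Our $C$ is very large, and we do not determine the best exponent. Unlike \cite{BCDL}, we do not bound the number of agents invited by one host. No such bound is possible in the main theorem, because it would bound the average degree \cite[Section 4.3]{BCDL}.

The proof has two parts. Theorem \ref{thm:support} shows that a graph is an equilibrium network if it has a combinatorial certificate, which we call a plan. Theorem \ref{thm:plan} shows that every graphic sequence of large minimum degree has a realization with a plan.

For small degrees we return to the setting of \cite{BCDL}. Theorem \ref{thm:weight} gives a linear inequality satisfied by the degrees of every connected equilibrium network. It shows that \cite[Theorem 5.1]{BCDL} is not correct as stated when degrees one and two both occur (Remark \ref{rem:counter}). Theorem \ref{thm:small} shows that under \eqref{eq:tail} the inequality is also sufficient, up to bounded error, if at most half of the odd entries equal $1$.

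\paragraph{Related Work}
Affiliation networks go back to Breiger \cite{Breiger}, and Lattanzi and Sivakumar \cite{LS} analyzed a random growth model for them. We know of no work after \cite{BCDL} on degree sequences in the strategic model. Lemma \ref{lem:stable} is a version of the best-response analysis in \cite{BCDL}. The use of pendant cliques and hypergraphs of large girth in Theorem \ref{thm:small} also comes from that paper.

Egan and Nikolayevsky \cite{EN} conjectured that every graphic sequence with entries at least $4$ has a realization in which every edge lies in a triangle. They proved this for sequences with at most two values, and Talbot and Yan \cite{TY} proved the analogue for multigraphs. Corollary \ref{cor:cliques} gives the conjecture with $4$ replaced by an absolute constant, and extends it to larger cliques.

We use the classical theorems of Erd\H os and Gallai \cite{EG} and of Gale and Ryser \cite{Gale,Ryser}. The random selection in Step 3 of Theorem \ref{thm:support} is in the spirit of Alon's clique covering of complements of sparse graphs \cite{Alon}.

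\section{The Model}

Let $V$ be a finite set of agents. Each agent $w$ holds finitely many \emph{events}, each a set $E\subseteq V$ with a \emph{rate} $r>0$. We say that $w$ \emph{invites} $v\ne w$ if $v$ attends one of these events, and we write $\rho_w$ for their total rate. The \emph{meeting rate} $M_{uv}$ is the total rate of all events that contain both $u$ and $v$. A configuration of events \emph{supports} the graph in which $u$ and $v$ are adjacent exactly when $M_{uv}\ge1$.

\paragraph{Utilities}
An event $E$ of rate $r$ costs its host $w$ the amount $r(b+c|E\setminus\{w\}|)$. Every agent gains $a$ for each neighbor. Here $a,b,c>0$, and throughout $\gamma=a/c<1$.

\paragraph{Stability}
A configuration is \emph{stable} if it is a Nash equilibrium. As in \cite{BCDL}, the default is that $b$ is arbitrarily small: a graph is \emph{supportable} if it is supported by a configuration that is stable for all sufficiently small $b$. Let $\delta(\gamma)$ be the least integer such that every graphic sequence with entries at least $\delta(\gamma)$ is the degree sequence of a connected supportable graph.

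\section{Certificates for Stable Networks}

We begin with three conditions on a configuration.
\begin{itemize}
\item[(S1)] Every host attends all of its own events, and so does at least one other agent.
\item[(S2)] If $w$ invites $v$, then $M_{vw}=1$.
\item[(S3)] If $u$ and $v$ are not adjacent, then $M_{uv}\le1-\gamma$.
\end{itemize}

\begin{lemma}\label{lem:stable}
If (S1)--(S3) hold and $(b+c)\rho_w\le a$ for all $w$, then the configuration is stable. Conversely, a configuration that is stable for all small $b$ satisfies (S1)--(S3), and $\rho_w<\gamma$ for all $w$.
\end{lemma}

\begin{proof}
Fix $w$. Let $x_u$ be $1$ minus the rate at which $u$ meets $w$ at the events of agents other than $w$. Agents with $x_u\le0$ are neighbors of $w$ for free. A strategy that links $w$ to a set $S$ of the remaining agents earns, beyond the free neighbors, at most
\[
U(S)=\sum_{u\in S}(a-cx_u)-b\max_{u\in S}x_u .
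\]
Nested events attain this bound. Equality holds exactly when $w$ attends its own events, invites each $u\in S$ at rate $x_u$, invites nobody else, and has $\rho_w=\max_Sx_u$.

Under (S1) and (S2), $w$ earns $U(I)$, where $I$ is its set of invitees. By (S3), every $u\notin I$ with $x_u>0$ has $x_u\ge\gamma$, so removing it from a set does not lower $U$. Adding $u\in I$ to a set raises $U$ by at least $a-(b+c)\rho_w\ge0$. Hence $I$ is optimal.

Conversely, in a stable configuration the equality case gives (S1) and (S2). If $\rho_w\ge\gamma$, dropping the invitees of largest rate raises $U$. If (S3) fails, adding the non-neighbor raises $U$ when $b$ is small.
\end{proof}

The difficulty is to obtain the exact equality in (S2) while keeping non-neighbors apart. The following structure makes this possible. Fix $\kappa=10^{-3}$.

Let $G$ be a graph and let $Z$ be a set of non-adjacent pairs, called \emph{excused} pairs. A \emph{room} is a pair $(A,B)$ of vertex sets with $A\subseteq B$, such that any two distinct vertices $u\in A$ and $v\in B$ are adjacent or excused. The room \emph{covers} these pairs. Its \emph{residents} are the vertices of $A$, and its \emph{visitors} are those of $B\setminus A$.

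A \emph{committee} is a triple $(Q,W,\R)$, where $Q\subseteq W$, each vertex of $Q$ is adjacent to all other vertices of $W$, and $\R$ is a family of rooms inside $W$. We call $|Q|$ its \emph{size} and $W$ its \emph{list}.

\begin{definition}
A \emph{$T$-plan} for $G$ is a set of excused pairs and a finite family of committees $(Q_i,W_i,\R_i)$ with the following properties.
\begin{itemize}
\item[(P1)] Every $|Q_i|\ge T$, and $\sum_{i:\,v\in Q_i}|Q_i|^{-1/2}\le1$ for every vertex $v$.
\item[(P2)] Every edge is covered by a room of some committee. Each $v\in W_i$ lies in at most $|Q_i|^\kappa$ rooms of $\R_i$ and has at most $|Q_i|^\kappa$ excused partners in $W_i$.
\item[(P3)] A pair that is neither adjacent nor excused lies in at most $T^\kappa$ lists.
\item[(P4)] The set $\{(v,i):v\in W_i\}$ can be partitioned into $\I_1,\I_2,\I_3$ so that $\I_1$ is a product set $V_0\times J$, each vertex occurs at most $T^\kappa$ times in $\I_2$, and each index occurs at most $T^\kappa$ times in $\I_3$.
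\end{itemize}
\end{definition}

From now on $T_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:support}
If $G$ has a $T$-plan with $T\ge T_0$, then $G$ is supported by a configuration that satisfies (S1) and (S2), in which every $\rho_w\le T^{-\kappa}$ and every non-adjacent pair meets at rate at most $T^{-\kappa}$.
\end{theorem}

\begin{proof}
\step{Step 1: Teams.}
By (P1), $\sum_{i\in I}|Q_i|^{1/2}\le|\bigcup_{i\in I}Q_i|$ for every index set $I$. By Hall's theorem the sets $Q_i$ have pairwise disjoint subsets of sizes $\lfloor|Q_i|^{1/2}\rfloor$. Let $m_i$ be the largest integer with $7\cdot4^{m_i}\le|Q_i|^{1/2}$. Inside the $i$th subset choose seven disjoint \emph{teams} $K_{i,j}$, $j\in\mathbb Z_7$, each with $4^{m_i}$ members. Give the members of $K_{i,j}$ the color $\chi=j$, and give all other vertices the color $0$.

The \emph{guests} of $K_{i,j}$ are the vertices $v\in W_i$ with $j-\chi(v)\in\{1,2,4\}$. The set $\{1,2,4\}$ is disjoint from its negative, and its differences cover $\mathbb Z_7$ (this is the Paley tournament). So nobody is a guest of its own team, and no two vertices are guests of each other's teams. Moreover, any two vertices of $W_i$ are both guests of some $K_{i,j}$.

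\step{Step 2: The events of a team.}
Fix a team $K=K_{i,j}$, and put $m=m_i$ and $z=|Q_i|^\kappa$. Since $4^m>z^{500}/28$, we have
\begin{equation}\label{eq:decay}
(8/9)^m\le z^{-30}.
\end{equation}
Identify $K$ with $\{1,2,3,4\}^m$. Call two members \emph{colleagues} if they differ in every coordinate. Each member has $3^m$ colleagues. Two colleagues have $2^m$ common colleagues, and any other two members have at least $3\cdot2^{m-1}\ge2^m+2$. Put
\[
r=\frac1{2^m+2},\qquad \pi=\frac{2^m+2}{3^m+1},\qquad \mu=4^mr .
\]
In Step 4 we define a random set $S$ of guests that contains each guest with probability exactly $\pi$. For each possible value $S_0$ of $S$, each member holds an event for itself, its colleagues and $S_0$, at rate $r\Pr(S=S_0)$. Vertices outside all teams hold no events. At the events of $K$:
\begin{itemize}
\item two colleagues meet at rate $(2^m+2)r=1$, and any two members meet at rate at least $1$;
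\item a member and a guest meet at rate $(3^m+1)r\pi=1$;
\item two guests $u,v$ meet at rate $\mu\Pr(u,v\in S)$.
\end{itemize}
Condition (S1) holds, and $r\le T^{-\kappa}$ by \eqref{eq:decay}.

Say that two vertices \emph{clash} if they are colleagues in some team, if one is a guest of the other's team, or if they are excused. We will ensure that $S$ never contains a clashing pair. By Step 1, a host and an invitee then meet only at the events of the host's team, which gives (S2). Excused pairs never meet.

\step{Step 3: Avoiding clashes.}
For the fixed team $K$, make the following independent choices. Every vertex and every team has a token, which is on with probability $1/(20z)$. Every team draws a uniform symbol from $\{1,2,3,4\}$, and every color $j'$ draws a fair bit $\xi_{j'}$. A vertex $v\in W_i$ is \emph{available} if all of the following hold.
\begin{itemize}
\item[(a)] The token of $v$ is on, and the tokens of its excused partners in $W_i$ are off.
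\item[(b)] If $v$ belongs to a team $K_{i',j'}$, then the token of that team is on and its symbol is the first coordinate of $v$. Also, each guest $u$ of that team with $(u,i')\in\I_3$ has its token off, and $\xi_{j'}=1$ if $i'\in J$.
\item[(c)] For each team $K_{i',j'}$ having $v$ as a guest, its token is off if $(v,i')\in\I_2$, and $\xi_{j'}=0$ if $(v,i')\in\I_1$.
\end{itemize}
Clashing vertices are never both available.

Now let $u,v\in W_i$ be equal, or let them neither clash nor share a team. Then their requirements are consistent. For the tokens and symbols this is immediate. For the bits, suppose that $u\in K_{i',j'}$ needs $\xi_{j'}=1$ and $v$ needs $\xi_{j'}=0$. Then $i'\in J$, $v\in V_0$ and $j'-\chi(v)\in\{1,2,4\}$. Since $\I_1$ is a product, $v$ is a guest of $K_{i',j'}$, which is excluded.

Together $u$ and $v$ need at most $4$ tokens on and at most $10z$ tokens off, and they prescribe at most two symbols and seven bits. So both are available with probability at least
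\[
(20z)^{-4}\cdot\tfrac12\cdot4^{-2}\cdot2^{-7}\ \ge\ \alpha:=z^{-5}.
\]

\step{Step 4: Choosing the guests.}
Independently of Step 3 and of one another, the rooms of $\R_i$ open with probability $\pi/z$ each. An open room calls all its residents, and calls each visitor independently with probability $y=z/(\alpha\mu\pi)$. Since $\mu\pi=4^m/(3^m+1)$, inequality \eqref{eq:decay} gives $y\le1$ and $\pi/\alpha\le1$.

By (P2), each guest $v$ is called by a room with probability at most $\pi$. Give $v$ a further independent private call, with probability chosen so that its total probability of being called is $\pi/\Pr(v\text{ is available})$. This number lies in $[\pi,\pi/\alpha]$, so the choice is possible. Let $S$ be the set of guests that are called and available. Then $\Pr(v\in S)=\pi$, and $S$ contains no clashing pair.

\step{Step 5: The supported graph.}
Let $uv$ be an edge. If $u$ and $v$ clash or share a team, then $M_{uv}\ge1$ by Step 2. Otherwise take a committee with a room covering $uv$, and a team of that committee having both as guests. One of $u,v$ is a resident of the room, so $M_{uv}\ge\mu\alpha(\pi/z)y=1$.

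Let $u,v$ be neither adjacent nor excused. They can meet only as two guests of a team, and both are visitors in every room that contains them. For one team, the probability that some room calls both is at most $\pi y^2$. The probability that two different sources call them is at most $(\pi+\pi/\alpha)^2$. So they meet at that team's events at rate at most
\[
\mu\pi y^2+4\mu\pi^2\alpha^{-2}\le 2z^{12}(3/4)^m+8z^{10}(8/9)^m\le z^{-3}\le T^{-3\kappa}.
\]
By (P3) they are common guests of at most $3T^\kappa$ teams. Hence $M_{uv}\le T^{-\kappa}$.
\end{proof}

\section{Obstructions to Supportability}

We next show that small degrees do restrict equilibria.

\begin{theorem}\label{thm:lower}
For every $\gamma\in(0,1)$ we have $\delta(\gamma)\ge1/(\gamma(1-\gamma))$.
\end{theorem}

\begin{proof}
Join a clique of $d\ge1$ \emph{hubs} completely to an independent set of $N$ \emph{outer} vertices. This graph has minimum degree $d$ and is the only realization of its degree sequence. Suppose that it is supportable for arbitrarily large $N$. We show that $\gamma(1-\gamma)d\ge1$, using Lemma \ref{lem:stable}.

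Call two hubs \emph{paired} if one invites the other. Outer vertices do not invite each other. So an unpaired hub $u$ meets an outer vertex $v$ only at the events of $u$ and $v$. Since $\rho_v<\gamma$, the hub invites every outer vertex at rate more than $1-\gamma$. The other agent who attends all events of $u$ is an outer vertex, and this violates (S3). Hence every hub is paired.

For each outer vertex $v$, choose a hub $u(v)$ that attends all events of $v$, and a hub $w(v)$ paired with $u(v)$. Let $x_v$ be the rate at which $v$ invites $w(v)$. Paired hubs meet at rate exactly $1$, so $\sum_vx_v\le d^2$. Since $v$ is adjacent to $w(v)$, it attends events held by hubs at rate at least $1-x_v$.

Let the events held by hubs have rates $r_E$ and contain $n_E$ outer vertices. Then
\[
\sum r_E\le\gamma d,\qquad \sum r_En_E\ge N-d^2,\qquad \sum r_En_E^2\le(1-\gamma)N^2+\gamma dN,
\]
the last by (S3). Apply the Cauchy--Schwarz inequality and let $N\to\infty$.
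\end{proof}

For an integer $d$, put $\omega(d)=2d-6$ if $d$ is even and $\omega(d)=2d-5$ if $d$ is odd.

\begin{theorem}\label{thm:weight}
The degrees of a connected supportable graph satisfy $\sum_v\omega(d_v)\ge-6$.
\end{theorem}

\begin{proof}
Each vertex has at most one edge that lies in no triangle \cite[Theorem 4.3]{BCDL}. Indeed, if $uv$ is such an edge, then only $u$ and $v$ host their meetings, so $u$ invites $v$ at rate more than $1-\gamma$. By (S3), any other agent attending all events of $u$ would be a common neighbor. So $v$ is the unique agent other than $u$ who attends all events of $u$.

Take a minimal family of triangles covering all edges that lie in triangles. Each has an edge in no other triangle of the family, so they are independent in the cycle space. Each vertex $v$ lies in at least $\lfloor d_v/2\rfloor$ of them. Therefore $\frac12\sum d_v-|V|+1\ge\frac13\sum\lfloor d_v/2\rfloor$, which is the claim.
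\end{proof}

\begin{remark}\label{rem:counter}
Let $n_d$ be the number of entries equal to $d$. Besides \eqref{eq:tail}, the hypotheses of \cite[Theorem 5.1]{BCDL} are $n_2\le\sum_{d\ge6}(d-3)n_d$ and $n_1\le\frac13\sum_{d\ge4}n_d$. The sequence with $n_6=3m$, $n_2=9m$ and $n_1=m$ satisfies all three with $K=6$, but it has $\sum\omega(d_i)=-3m$. Since $\omega$ is $3$-Lipschitz, this sequence is at $\ell_1$ distance at least $m-2$ from the degree sequence of every connected supportable graph.
\end{remark}

\section{Exactly Supportable Degree Sequences}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<a<c$ and $b>0$, and put $\varepsilon=\min\{1-\gamma,\ a/(b+c)\}$. Every graphic sequence with entries at least $\varepsilon^{-C}$ is the degree sequence of a connected graph supported by a stable configuration. Moreover,
\[
(\gamma(1-\gamma))^{-1}\le\delta(\gamma)\le(\gamma(1-\gamma))^{-C}.
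\]
\end{theorem}

We deduce this from a statement about graphs. For an even integer $T\ge T_0$, put
\[
\Lambda=T^{10^4},\qquad \tau=\Lambda^{10^4},\qquad t=\tau^{10^4}.
\]

\begin{theorem}\label{thm:plan}
Every graphic sequence with entries at least $t^2$ has a connected realization with a $T'$-plan for some $T'\ge T$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the least even integer that is at least $T_0$ and $\varepsilon^{-1/\kappa}$. Since $\varepsilon\le1/2$, we have $t^2\le\varepsilon^{-O(1)}$. Apply Theorem \ref{thm:plan}, Theorem \ref{thm:support} and Lemma \ref{lem:stable}. The configuration obtained for $b=c$ is stable for all $b\le c$, and for $b=c$ we have $\varepsilon\ge\gamma(1-\gamma)/2$. This gives the upper bound on $\delta(\gamma)$. The lower bound is Theorem \ref{thm:lower}.
\end{proof}

If a room of $\R_i$ covers the edge $uv$, then $Q_i\cup\{u,v\}$ is a clique. So Theorem \ref{thm:plan} has the following consequence.

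\begin{cor}\label{cor:cliques}
There is an absolute constant $C$ such that, for every $s\ge3$, each graphic sequence with entries at least $s^C$ has a connected realization in which every edge lies in a clique on $s$ vertices.
\end{cor}

The next three subsections prove Theorem \ref{thm:plan}.

\subsection{Intervals and a Greedy Construction}

Intervals are sets of consecutive vertices, and their length is their number of elements. A \emph{dyadic block} is an interval of positions $(j2^l,(j+1)2^l]$. We identify graphs with their edge sets.

\begin{fact}\label{fact:dyadic}
Let $A$ be an ordered set in which every pair is adjacent or excused. Suppose that each of some vertices outside $A$ is joined to at most two specified intervals of $A$, of length at most $s$, where $s\ge2$. Then these edges can be covered by rooms so that each vertex lies in $O(\log s)$ of them.
\end{fact}

\begin{proof}
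Split each interval into $O(\log s)$ dyadic blocks. For each block used, take the room with that block as residents and the vertices using it as visitors.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $F$ be a union of cliques on intervals of an ordered set, each of length at least $N\ge4$. Then the edges of $F$ are covered by the rooms of committees of size at least $N/2$. Each vertex lies in at most $4$ lists, and in $O(\log|Q|)$ rooms of a committee $(Q,W,\R)$.
\end{lemma}

\begin{proof}
Keep only the maximal intervals. Let $x_1$ be the first vertex, and let $x_{j+1}$ be the first vertex after $x_j$ that is not adjacent to it. These points are pairwise non-adjacent. Every interval contains one of them: otherwise its last vertex is adjacent to the preceding point, which contradicts maximality. The intervals through a vertex are covered by two of them, so together they contain at most two of the points.

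Fix a point $x$, and consider the intervals $[x-l,x+l']$ with $l\le l'$. By maximality, the one with the largest $l$ has the smallest $l'$; call it $[x-l_0,x+l_0']$. Let $W$ be the union of these intervals and let $Q=[x,x+l_0']$. Then $Q$ lies in all of them, and $|Q|\ge N/2$.

The sets $A=[x-l_0,x)$ and $B=W\setminus A$ are cliques, $|A|<|Q|$, and each vertex of $B$ is adjacent to a final segment of $A$. Use the rooms $(A,A)$, $(B,B)$ and those of Fact \ref{fact:dyadic}. The intervals with $l>l'$ are treated symmetrically by a second committee.
\end{proof}

Fix a graphic sequence $t^2\le d_1\le\dots\le d_n$ on the vertex set $[1,n]$. For $e\in\mathbb Z^n$, define a graph $\Gamma(e)$ by processing $v=1,\dots,n$ in order. If $\ell(v)$ earlier vertices have been joined to $v$, put
\[
L(v)=v-\ell(v),\qquad R(v)=v+(e_v-\ell(v))^+,
\]
and join $v$ to all vertices in $(v,R(v)]\cap[1,n]$. Call $e$ \emph{monotone} if $0\le e_1\le\dots\le e_n$.

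\begin{lemma}\label{lem:greedy}
(a) Raising one entry of $e$ by $1$ raises the number of edges of $\Gamma(e)$ inside any $[1,p]$ by $0$ or $1$.

(b) If $e$ is monotone, then $L$ and $R$ are non-decreasing, $R(v)=L(v)+e_v$, and the earlier neighbors of $v$ form the interval $[L(v),v)$.
\end{lemma}

\begin{proof}
(a) The vertex whose entry is raised either behaves as before or gains one edge, to a later vertex $w$. Nothing else changes before $w$. Then $w$ either behaves as before or loses its last edge, and so on. The changes form an increasing path whose edges are alternately added and removed, starting with an added edge. Its part inside $[1,p]$ is an initial subpath.

(b) Use induction on $v$. Since $R$ is non-decreasing before $v$, the earlier neighbors of $v$ form $[L(v),v)$, and $L(v)\ge L(v-1)$. If $u=L(v)<v$, then $v\le R(u)=L(u)+e_u\le L(v)+e_v$. So in all cases $e_v\ge\ell(v)$, and $R(v)=L(v)+e_v\ge R(v-1)$.
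\end{proof}

Given $0\le p\le n$, put $P=[1,p]$, $H=(p,n]$ and $k=n-p$. We call the vertices of $H$ \emph{hubs}. We would like to use $F=\Gamma(e)[P]$ on $P$ and a clique on $H$. The remaining degrees are then
\[
h_v=d_v-\deg_F(v)\quad(v\in P),\qquad g_u=d_u-k+1\quad(u\in H).
\]
Their imbalance $\Phi_p(e)=\sum_Ph_v-\sum_Hg_u$ is even. Put $\Phi(e)=\min_p\Phi_p(e)$. By Lemma \ref{lem:greedy}(a), raising an entry of $e$ by $1$ lowers each $\Phi_p$, and hence $\Phi$, by $0$ or $2$. Also $\Phi(0)\ge0$, because the sequence is graphic.

A direct calculation gives $\Phi_p(e)-\Phi_{p-1}(e)=2(L(p)+d_p-n)$. So for monotone $e$ the minimum is attained at
\begin{equation}\label{eq:p}
p=\max\{v:L(v)+d_v\le n\}\ \ge1 .
\end{equation}
Put $e^\lambda_v=(d_v-\lambda)^+$. We distinguish two cases by the sign of $\Phi(e^\Lambda)$.

\subsection{The Case $\Phi(e^\Lambda)\le0$}

In this case every vertex of $P$ will have many neighbors among the hubs. Put $N=2T$.

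\step{Step 1: Balancing.}
Pass from $e^n=0$ to $e^{n-1}$, and so on down to $e^\Lambda$, raising one entry at a time from right to left. All the intermediate vectors are monotone. One of them, $e$, has $\Phi(e)=0$, and it satisfies $e^{\lambda+1}\le e\le e^\lambda$ for some $\lambda\ge\Lambda$.

Take $p$ from \eqref{eq:p}. Then $p+d_p-e_p\le L(p)+d_p\le n$, so $k\ge\Lambda$. Let $X=\{v\in P:R(v)>p\}=[L(p+1),p]$. We have $h_v=d_v-e_v+(R(v)-p)^+$, which equals $L(v)+d_v-p$ on $X$. By \eqref{eq:p} we also have $d_{p+1}\ge k+|X|$. Hence
\begin{equation}\label{eq:bounds}
h_v\ge\min\{d_v,\lambda\}\ \text{on }P,\qquad h_v\le\lambda+1\ \text{on }P\setminus X,\qquad h_v\le k\ \text{on }X,\qquad g_u>|X|\ \text{on }H.
\end{equation}

\step{Step 2: Admissible changes of $F$.}
All edges of $F$ lie in the final segment $S=\{v\in P:d_v\ge\lambda\}$. Call a pair $u,v\in S$ \emph{short} if $|u-v|<N$. The graph $F$ is the union of the cliques on the intervals $[v,\min\{R(v),p\}]$, and $X$ is one of these intervals if it is nonempty. Let $F^-$ be the union of those cliques that have at least $N$ vertices.

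Every edge of $F\setminus F^-$ is short. Let $B_0$ be the set of these edges that meet $X$. The right end of an edge in $B_0$ is among the first $N$ vertices of $X$, so $|B_0|\le N^2$.

Call a graph $F'$ \emph{admissible} if $|F'|=|F|$, it contains $F^-\cup B_0$, and all its other edges are short. For such a graph put $h'_v=d_v-\deg_{F'}(v)$. Then $|h'_v-h_v|\le2N$ everywhere, $h'_v=d_v$ outside $S$, and $h'_v\le h_v$ on $X$. In particular $h'_v\ge\Lambda/2$, and $\sum h'_v=\sum g_u$.

Let $H_j$ be the set of the last $j$ hubs. By the Gale--Ryser theorem, $h'$ and $g$ are the degrees of a bipartite graph between $P$ and $H$ if and only if
\[
\sigma_j:=\sum_{v\in P}\min\{h'_v,j\}-\sum_{u\in H_j}g_u\ \ge0\qquad(1\le j\le k).
\]
We then call $F'$ \emph{feasible}.

If $j\le\lambda-2N$, then $\min\{h'_v,j\}=\min\{d_v,j\}$. So $\sigma_j\ge0$ follows from the Erd\H os--Gallai inequality
\[
\sum_{u\in H_j}d_u\le j(j-1)+\sum_{v\notin H_j}\min\{d_v,j\}\le j(k-1)+\sum_{v\in P}\min\{d_v,j\}.
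\]
If $j>\lambda+2N$, then \eqref{eq:bounds} gives
\[
\sigma_j=\sum_{u\in H\setminus H_j}g_u-\sum_{v\in X}(h'_v-j)^+\ge(k-j)|X|-(k-j)|X|=0 .
\]
So only indices with $|j-\lambda|\le2N$ can fail. For $F$ itself the two arguments cover $j\le\lambda$ and $j>\lambda$, so $F$ is feasible.

\step{Step 3: Moving edges into large cliques.}
If $|S|<N$, let $F^*=F$. Otherwise start from $F^-\cup B_0$ and add the cliques on the intervals of length $N$ in $S$, one after another and edge by edge, until there are $|F|$ edges. This point is reached, since these cliques contain all short pairs. Call the result $F^*$.

Pass from $F$ to $F^*$ by exchanging one edge at a time. All intermediate graphs are admissible, and each exchange lowers each $\sigma_j$ by at most $2$. Either $F^*$ is feasible, or we stop just before feasibility is first lost. We obtain a feasible graph $F'=F^\circ\cup B$, where $F^\circ$ is a union of cliques on intervals of length at least $N$, the set $B=F'\setminus F^\circ$ consists of short edges, and one of the following holds:
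\begin{itemize}
\item[(i)] $|B|\le2N^2$;
\item[(ii)] $\sigma_j\le1$ for some $j$ with $|j-\lambda|\le2N$.
\end{itemize}

Realize $h'$ and $g$ by Ryser's greedy rule: join each $v\in P$ in turn to $h'_v$ hubs of largest remaining degree. This preserves realizability. Indeed, suppose that a realization joins $v$ to $x$ but not to a hub $y$ of at least the same degree. Then some $v'$ is joined to $y$ but not to $x$, and the two edges can be exchanged.

Break ties to the left. The remaining degrees then stay non-decreasing, and the neighborhood of each $v$ in $H$ is a union of at most two intervals. Together with $F'$ and the clique on $H$, this gives a realization of the sequence.

\step{Step 4: Committees for $B$.}
Suppose that (i) holds. Keep each edge $uv\in B$ whose ends have at least $\Lambda/4$ common neighbors in the bipartite graph. For any other edge $uv\in B$, both ends have more than $\Lambda/4$ non-neighbors in $H$. Choose distinct hubs $x\not\sim u$ and $y\not\sim v$ not used before, and replace $uv,xy$ by $ux,vy$. This preserves degrees. The deleted pairs $xy$ form a matching $Z$ on at most $4N^2$ hubs, and these are the excused pairs.

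For the kept edges $uv$, choose pairwise disjoint sets $Q$, each consisting of $T$ common neighbors in $H$ not covered by $Z$. Each gives a committee whose list is the clique $Q\cup\{u,v\}$, with one room covering $uv$.

Suppose instead that (i) fails, so that (ii) holds, and put $Z=\emptyset$. The non-negative numbers $\min\{h'_v,j\}-|N(v)\cap H_j|$, $v\in P$, sum to $\sigma_j\le1$. So each $v\in S$ has at most $4N+1$ non-neighbors in $H_j$, and these form at most three intervals. Split $H_j$ into $13$ intervals of length at least $\Lambda/30$. Each $v\in S$ is completely joined to all but at most six of them.

Each of the $13$ intervals $Q$ gives a committee whose list consists of $Q$ and the vertices of $S$ completely joined to $Q$. Every edge of $B$ lies in one of these lists, and we give it a room of its own there. A vertex lies in at most $2N$ such rooms.

The resulting graph is connected, since $H$ is a clique minus a matching and every vertex of $P$ has a neighbor in $H$.

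\step{Step 5: The plan.}
Cover $F^\circ$ by Lemma \ref{lem:interval}. Assign each $v\in P$ to a largest dyadic block $I$ of $H$ inside the longer of its two intervals. Then $|I|\ge\Lambda/16$, and both intervals have length at most $4|I|$.

Each block $I$ in use gives a \emph{central} committee. Its set $Q$ is $I$ without the vertices covered by $Z$, so $|Q|\ge|I|/2$. Its list consists of $H$ and the vertices assigned to $I$. Its rooms are $(H,H)$, the rooms of Fact \ref{fact:dyadic} for the assigned vertices, and one room for each edge added in Step 4 at an assigned vertex. A vertex lies in $O(\log|Q|+N)\le|Q|^\kappa$ of these rooms. All edges are now covered, and (P2) holds.

All committees have size at least $T$. A vertex lies in $O(1)$ non-central sets $Q$ and in at most one central set for each block length. So the sum in (P1) is $O(T^{-1/2})\le1$.

Apart from the lists of the kept edges, which are cliques, a vertex of $P$ lies in at most $4+13+1$ lists. Every non-adjacent pair outside $Z$ meets $P$, so (P3) holds.

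For (P4), let $\I_1=H\times J$, where $J$ indexes the central committees. Put in $\I_3$ the incidences of the two ends of each kept edge with its committee. Each vertex occurs at most $18$ times among the remaining incidences. We have a $T$-plan.

\subsection{The Case $\Phi(e^\Lambda)>0$}

In this case the greedy graph almost realizes the sequence. We correct it by changing a bounded number of edges at each vertex of $P$.

\step{Step 1: A cyclic graph.}
Let $e_v=d_v-(t+1-v)^+$, which is monotone. For $v\le t+1$ we have $L(v)=1$ and $R(v)=v+d_v-t$. We claim that
\begin{equation}\label{eq:band}
R(v)\ge v+t\qquad\text{for all }v.
\end{equation}
This is clear for $v\le t+1$. Let $v>t+1$ and assume it for all earlier vertices. Then $L(u)\le u-t$ for $t<u\le v$, so $R(u)\le u-t+d_u$ for all $u\le v$. Taking $u=L(v)$ gives $v\le R(u)\le L(v)-t+d_v=R(v)-t$, as claimed.

Take $p$ from \eqref{eq:p}. Then $R(v)\le n$ on $P$, so $k\ge t$. Also $p\ge R(1)\ge3t$, and $[1,3t]$ is a clique.

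For a hub $u$ put $q_u=(u+t-n)^+$. Form $G_0$ from $\Gamma(e)$ by making $H$ a clique and joining each hub $u$ to $[1,q_u]$. The latter edges were not already present, since $R(v)<n-t+v$ for $v\le t$. A vertex $v\le t$ receives $t+1-v$ of them. So every $v\in P$ has degree exactly $d_v$ in $G_0$.

The closed neighborhood of a hub $u$ is the disjoint union of $[1,q_u]$ and $[L'(u),n]$, where $L'(u)=\min\{L(u),p+1\}$. Its \emph{deficit} is therefore
\[
f_u=d_u-q_u-n+L'(u).
\]
If $L(u)\le p+1$, then $f_u=R(u)-n-q_u\ge0$, because $R(u)>n$ and $R(u)\ge u+t$. Otherwise $f_u\ge d_{p+1}-t-n+p+1\ge d_{p+1}+L(p+1)-n>0$. Counting the edges between $P$ and $H$ gives $\sum f_u=-\Phi_p(e)$, which is even.

\step{Step 2: Bounding the deficits.}
Consider the interval
\[
P'=\{v\in P:\ v\ge t+2-\Lambda,\ R(v)<p+\Lambda\}.
\]
Obtain $e'$ from $e$ by subtracting $\Lambda$ at each $v\in P$ with $R(v)\ge p+\Lambda$. This does not change the greedy graph inside $P$. We have $e'_v\le e_v^\Lambda$ on $P\setminus P'$ and $e'_v\le e^\Lambda_v+\Lambda$ on $P'$. Entries beyond $p$ do not affect $\Phi_p$, so Lemma \ref{lem:greedy}(a) gives $0<\Phi_p(e^\Lambda)\le\Phi_p(e)+2\Lambda|P'|$. That is,
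\begin{equation}\label{eq:deficit}
\sum_{u\in H}f_u<2\Lambda|P'| .
\end{equation}
In particular $P'$ is nonempty, and it starts at $t+2-\Lambda$. Since $R$ is strictly increasing on $[1,t+1]$, it follows that $R(v)\le p$ for all $v\le t/2$.

\step{Step 3: Filling the deficits.}
Call a hub \emph{special} if it is among the first $\Lambda$ or the last $\Lambda$ hubs, or if $f_u>|P'|$. By \eqref{eq:deficit} there are at most $4\Lambda$ special hubs. The other hubs have no neighbor in $P'$.

Among the non-special hubs, call those with $f_u\ge\tau$ \emph{long}. Group those with $0<f_u<\tau$ into \emph{bundles}, each of $\tau$ hubs with equal deficit. This leaves fewer than $\tau^2$ \emph{leftover} hubs. We add \emph{new} edges in three ways.

First, join each special or leftover hub $u$ to $(q_u,q_u+f_u]$. These are non-neighbors of $u$, because $d_u\le n-1$.

Second, give each long hub and each bundle an interval of $P'$ whose length is its deficit, and join it completely to that interval. Place these intervals consecutively from the left end of $P'$, starting a new row whenever the next one does not fit. Any two consecutive rows have total length more than $|P'|$. So by \eqref{eq:deficit} there are at most $4\Lambda$ rows.

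Third, put $\Delta=2\tau^2$ and $m_0=20\Delta^2$. At least $t/4$ hubs have $q_u\le t/4$. Choose $m_0$ of them, none special or leftover, and no two in the same bundle. They have no neighbors so far in $(t/4,t/2]$. Join them to distinct vertices of that interval, and let $Z_H$ be a perfect matching on the chosen hubs. This step ensures that enough vertices of $P$ receive new edges for Step 4.

Let $G_1$ be $G_0$ together with all new edges. In $G_1\setminus Z_H$ every hub has the correct degree. Each $v\in P$ has an excess $z_v\le4\Lambda\tau+4\Lambda+\tau^2+1\le\Delta$, and $\sum z_v$ is even.

\step{Step 4: Removing the excess.}
We find a subgraph $Z_P$ of $G_0[P]$ with degrees $z_v$ in which every edge $uv$ has $|u-v|>4\tau$.

Let $Y=\{v:z_v>0\}$. It contains at least $m_0$ vertices of $[1,t/2]$. The set $Y\cap(t,p]$ is empty or is an interval starting at $t+1$, because every row and every interval $(q_u,q_u+f_u]$ starts at or before $t+1$. Split $Y$ into consecutive chunks. The first is $Y\cap[1,x_0]$ for a suitable $x_0\in(t,t+m_0]$, and the others are intervals of length $m_0$. Each chunk is a clique with at least $m_0$ vertices.

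Go through the chunks from left to right. When the remaining excess of a chunk has odd sum, put in $Z_P$ the edge from its last vertex to the second-last vertex of the next chunk. This edge exists by \eqref{eq:band}. Afterwards the remaining excess of every chunk has an even sum, which is at least $m_0-2$.

Inside a chunk, take a largest graph whose degrees do not exceed the remaining excess and which avoids pairs at distance at most $4\tau$. Say that $u$ \emph{blocks} itself, its neighbors in this graph, and the vertices within distance $4\tau$. A vertex blocks at most $2\Delta+1$ vertices.

Suppose that some vertex $u$ is unsaturated. By maximality it blocks all unsaturated vertices, so the graph has at least $(m_0-2-3\Delta^2)/2>6\Delta^2$ edges. By parity, either there is another unsaturated vertex $v$, or $u$ lacks at least two edges and we put $v=u$. Some edge $xy$ has neither end blocked by $u$ or $v$. Replacing $xy$ by $ux,vy$ enlarges the graph, a contradiction. Hence $Z_P$ exists.

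Put $Z=Z_H\cup Z_P$ and $G=G_1\setminus Z$, and let $Z$ be the set of excused pairs. Then $G$ realizes the sequence, and $Z$ has maximum degree at most $\Delta$. The graph $G$ is connected, since it contains the path $1,2,\dots,p+1$, and $H$ is a clique minus a matching.

\step{Step 5: Large committees.}
We first work in $G_1$. Apply Lemma \ref{lem:interval} to the cliques $[v,R(v)]$, $v\in P$, together with $H$. Apply it again to the order $n-t+1,\dots,n,1,\dots,t$, in which any $t+1$ consecutive vertices form a clique. This covers $G_0$. Add two more committees:
\[
Q=H_{t/2},\quad W=H\cup[1,t/2];\qquad\qquad Q=[1,t/4],\quad W=[1,2t]\cup\{u\in H:q_u\ge t/4\}.
\]
Here $H_{t/2}$ is the set of the last $t/2$ hubs. In both committees, each hub of $W$ is the only resident of a room whose visitors are its new neighbors in $W$. These rooms cover the new edges of the third kind, and the new edges at special or leftover hubs with $f_u<\tau$.

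So far all sizes are at least $t/4$, and each vertex lies in at most $10$ lists. In each committee a vertex lies in at most $O(\log|Q|)+\Delta\le|Q|^{\kappa/2}$ rooms.

We now convert these into committees of $G$. In each $Q$, greedily choose at least $|Q|/(\Delta^2+1)$ vertices at pairwise distance at least $3$ in the graph $Z$. Split them into three sets $Q^1,Q^2,Q^3$, each of size at least $|Q|^{1/2}$. Let $W^l$ be $W$ without the $Z$-neighbors of $Q^l$, and restrict the rooms to $W^l$. Each vertex of $W$ is missing from at most one $W^l$, so every covered pair remains covered. The resulting committees of $G$ satisfy the bounds in (P2), and each vertex lies in at most $30$ of their lists.

\step{Step 6: Small committees.}
Each bundle $Q$ is a clique in $G$. It gives a committee whose list $W$ consists of $Q$ and its interval, with the single room $(Q,W)$. This list contains no excused pair.

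Every remaining new edge joins a long or special hub to its interval of new neighbors, which has length at least $\tau$ and which we call its \emph{run}. Cut $P$ into consecutive blocks of length $\tau/2$, ignoring a shorter final piece. Each block $Q$ gives a committee. Its list consists of the vertices of $P$ within distance $\tau/2$ of $Q$, which form a clique in $G$, and the at most $8\Lambda$ hubs whose runs contain $Q$. Each of these hubs is the only resident of a room whose visitors are the vertices of its run in the list.

Every vertex of a run is within distance $\tau/2$ of a block contained in the run, so all edges are now covered. In a block committee, each vertex lies in at most $8\Lambda$ rooms and has at most one excused partner.

We check that this is a $(\tau/2)$-plan. We have verified (P2). Each vertex lies in $O(1)$ sets $Q$, which gives (P1). A vertex of $P$ lies in at most $33+4\Lambda\le(\tau/2)^\kappa$ lists, which gives (P3). For (P4), let $\I_1=\emptyset$, let $\I_3$ consist of the incidences of hubs with block committees, and let $\I_2$ contain the rest.

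This completes the proof of Theorem \ref{thm:plan}.\qed

\subsection{Sequences with Small Entries}

In the setting of \cite{BCDL}, the inequality of Theorem \ref{thm:weight} has the following converse. The proof is in Appendix A.

\begin{theorem}\label{thm:small}
Fix $1/2<\gamma\le2/3$ and $K\ge3$. Let $d_1,\dots,d_n$ be positive integers satisfying \eqref{eq:tail} and $\sum\omega(d_i)\ge0$. Suppose that at most half of the odd entries equal $1$. Then there is a connected supportable graph whose degrees $d_i'$ satisfy $\sum|d_i-d_i'|=O_K(1)$.
\end{theorem}

When no entry equals $1$, the condition $\sum\omega(d_i)\ge0$ reads
\[
n_2\le\sum_{d\ge3}(d-3)n_d+\frac12\sum_{d\ge3\text{ odd}}n_d .
\]
This is weaker than the hypothesis $n_2\le\sum_{d\ge6}(d-3)n_d$ of \cite{BCDL}. By Theorem \ref{thm:weight} it is best possible up to an additive constant.

\section{Future Directions}

The main remaining question is the order of $\delta(\gamma)$. Is it $O(1/(\gamma(1-\gamma)))$, or does the exponent exceed $1$ at one end of the range? For $\gamma\le1/2$ every edge of a supportable graph lies in a triangle, so exact values would bear on the conjecture of \cite{EN}.

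It would also be useful to extend Theorem \ref{thm:small} to sequences with more leaves, which must be attached to vertices of even degree. Finally, our results concern the existence of equilibria. We do not know which of these networks can be reached by best-response dynamics.

\appendix
\section*{Appendix A}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Consider a hypergraph with no cycle of length at most $4$, in which each vertex lies in at most one edge of size $2$. Let each vertex invite the other members of each of its edges $E$ at rate $1/|E|$, using nested events. Two vertices in a common edge meet at rate exactly $1$. Any other pair has at most one common neighbor, and so meets at rate at most $1/3\le1-\gamma$. Since every $\rho_w\le1/2<\gamma$, Lemma \ref{lem:stable} shows that the union of the cliques on the edges is supportable.

It remains to build a connected hypergraph of this kind with nearly the right degrees. The \emph{residual} of a vertex is the number of neighbors it still needs, and a vertex is \emph{active} if its residual is positive. In Steps 1 and 2 the hypergraph stays acyclic, with exactly one active vertex in each component.

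\step{Step 1: Degrees one and two.}
Join each vertex with $d_i=1$, by an edge of size $2$, to its own vertex with odd $d_j\ge3$. Now the residuals of the active vertices are at least $2$, satisfy \eqref{eq:tail}, and have $\omega$-sum at least $0$. Also, no active vertex of odd residual lies in an edge of size $2$.

While there are two vertices $u,v$ of residual $2$, do the following. If some residual is at least $4$, add $\{u,v,x\}$, where $x$ has the largest residual. Otherwise the bound on the $\omega$-sum gives two vertices $x,y$ of residual $3$, and we add $\{u,v,x\}$ and $\{x,y\}$. Both moves preserve all the properties just listed. At the end, at most one vertex has residual $2$.

\step{Step 2: Large degrees.}
Suppose that some vertex has residual more than $2K$ and, for some $3\le s\le K$, there are $s$ vertices of residual $s$. Put these $s+1$ vertices in one edge. This lowers both sides of \eqref{eq:tail} by $s$ and creates no vertex of residual $2$ or $3$. Repeat as long as possible.

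At the end, either all residuals are at most $2K$, or at most $K^2$ active vertices have residual at most $K$. In both cases all residuals are at most $K^2$, in the second case by \eqref{eq:tail}.

\step{Step 3: Regular pieces.}
For $3\le s\le K^2$, consider the incidence graph of the points and axis-parallel lines of $\{0,1,2\}^{s-1}$. It is connected and has girth $8$. Its lines have degree $3$ and its points have degree $s-1$. It has connected covers of every finite degree, obtained by taking copies and rerouting cyclically one edge that lies on a cycle.

Identify the edges of a suitable cover with all but $O_K(1)$ of the vertices of residual $s$, using none if there are too few. For each vertex of the cover, add the hyperedge formed by its incident edges. Each agent used gains $2+(s-2)=s$ neighbors, and no cycle of length at most $4$ appears. Edges of size $2$ arise only for $s=3$, and those agents lay in no such edge before.

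\step{Step 4: Connecting the components.}
There are now $O_K(1)$ components and $O_K(1)$ active vertices. Choose one hyperedge and add to it one vertex from every other component. This creates no cycle and changes the degrees by $O_K(1)$ in total. If there is no hyperedge, then $n=O_K(1)$, and we take a single edge containing all vertices.
\end{proof}

\end{document}
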